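\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\MWM}{MWM}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\GMM}{GMM}
\renewcommand{\div}{\mathrm{div}}

\title{A Simpler Analysis of Diversity Maximization\\ for Matching and Pseudoforest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The remote-matching problem asks for $k$ out of $n$ points in a metric space whose minimum-weight perfect matching is as heavy as possible. Mahabadi and Narayanan \cite{MN23} gave the first constant-factor approximation, for $k\le n/3$. Their proof uses spanning trees and a tree embedding, and a later proof \cite{AAAT26} uses linear programming and laminar cut packings. We prove the theorem of \cite{MN23}, for the same algorithm, in under a page and with the factor $8$ in place of $65$. The only tools are the triangle inequality and a pairing of the even subsets of a set.

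We also give short proofs of the two composable coreset theorems of \cite{MN23}. For remote-pseudoforest, the proof reduces the coreset size from $O(k^{1+\eps})$ to $2k$, which answers a question left open there.
\end{abstract}

\section{Introduction}

In diversity maximization, one is given a set $X$ of $n$ points in a metric space and must choose $k$ of them that are well spread out. Chandra and Halld\'orsson \cite{CH01} studied a family of ways to measure this. \emph{Remote-matching} scores a set by the weight of its cheapest perfect matching, and \emph{remote-pseudoforest} scores it by the sum of its nearest-neighbor distances. Remote-matching is NP-hard to approximate within a factor below $2$ \cite{HIKT99}. The $O(\log k)$-approximation of \cite{CH01} was the best known until Mahabadi and Narayanan \cite{MN23} obtained a randomized $O(1)$-approximation for $k\le n/3$.

Recently, Ahadi, Alimi, Alipour and Tayefeh \cite{AAAT26} gave a deterministic $4$-approximation for all even $k$, with factor at most $7/2$ when $k\le 6n/7$. They build on the work of Iwata and Ravi \cite{IR13} on the problem without a size constraint. Both \cite{MN23} and \cite{AAAT26} construct a weighted tree whose total weight is comparable to the largest matching cost, and then bound the cost of a solution from below by the weight of its odd cuts in that tree. Table~\ref{tab:proofs} lists what each proof needs for this.

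\begin{question}\label{q:simple}
Can a constant factor for remote-matching be proved directly from the triangle inequality, without trees or cuts?
\end{question}

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|l|l|p{7.2cm}|}
\hline
Proof & Range & Factor & Tools besides greedy selection and the triangle inequality\\
\hline
\cite{MN23} & $k\le n/3$ & $65$, randomized & Comparison of matchings with spanning trees; the Steiner ratio; component counts at all scales; embedding into a hierarchically well-separated tree; a formula for matchings in such trees\\
\hline
\cite{AAAT26} & all even $k$ & $4$, deterministic & A cut-packing LP; the Edmonds--Johnson theorem; uncrossing; a concavity lemma for trees; dynamic programming\\
\hline
Theorem~\ref{thm:main} & $k\le n/3$ & $8$, randomized & A pairing of even subsets\\
\hline
Theorem~\ref{thm:allk} & all even $k$ & $9$, randomized & The same pairing\\
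\hline
\end{tabular}
\caption{Proofs of a constant factor for remote-matching. The guarantees of \cite{AAAT26} remain the strongest. Our contribution to the offline problem is the simpler proof.}
\label{tab:proofs}
\end{table}

For data spread over many machines, Indyk, Mahabadi, Mahdian and Mirrokni \cite{IMMM14} introduced \emph{composable coresets}. These are small summaries, computed separately, whose union contains a good solution. Their approximation factor for the two measures above was $O(\log k)$. In \cite{MN23} this was improved to $O(1)$ with size $3k$ for remote-matching, and to $O(1/\eps)$ with size $O(k^{1+\eps})$ for remote-pseudoforest.

\begin{question}[\cite{MN23}]\label{q:linear}
Do $O(k)$ points suffice for a constant-factor composable coreset for remote-pseudoforest?
\end{question}

The answer to both questions is yes.

\subsection{Our Results}

Our main result is a short proof of the main theorem of Mahabadi and Narayanan \cite[Theorem 1.3]{MN23}. Algorithm~\ref{alg:main} below is their algorithm, unchanged. As in their paper, high probability is reached by repetition.

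\begin{theorem}[Remote-Matching, Offline Algorithm]\label{thm:main}
Let $k\le n/3$ be even. Algorithm~\ref{alg:main} runs in polynomial time and, with probability at least $1/4$, returns an $8$-approximate solution for remote-matching. Hence the best of $t$ independent runs is $8$-approximate with probability at least $1-(3/4)^t$.
\end{theorem}

The two coreset theorems of \cite{MN23} also have short proofs, and one construction serves for both. Let $\GMM(X,k)$ be the first $k$ points chosen by the farthest-point greedy algorithm (Section~\ref{sec:gmm}). Call $C\subseteq X$ a \emph{padded GMM set} of $X$ if either $C=X$, or $C\supseteq \GMM(X,k)$ and $|C|\ge 2k$. The extra points are arbitrary, so a padded GMM set of size at most $2k$ can always be found in $O(nk)$ time.

\begin{theorem}[Remote-Pseudoforest, Composable Coreset]\label{thm:pf}
For $k\ge2$, padded GMM sets are $8$-approximate composable coresets for remote-pseudoforest.
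\end{theorem}

\begin{theorem}[Remote-Matching, Composable Coreset]\label{thm:mc}
For even $k$, padded GMM sets are $4$-approximate composable coresets for remote-matching.
\end{theorem}

Both coreset algorithms of \cite{MN23} return padded GMM sets, so these statements contain the guarantees of \cite[Theorems 1.4 and 1.5]{MN23}. We know of no earlier answer to Question~\ref{q:linear}.

As a further application, Appendix~\ref{sec:allk} gives a $9$-approximation for remote-matching without the assumption $k\le n/3$. The only result used without proof in this paper is that a minimum-weight perfect matching can be computed in polynomial time \cite{Edm65}. It is needed only to compare candidate solutions.

\section{Preliminaries}

\subsection{Definitions and Notation}

We follow the notation of \cite{MN23}. The metric is $\rho$, and $\rho(x,S)=\min_{s\in S}\rho(x,s)$. We assume $2\le k\le n$. A set is \emph{even} if it has an even number of points, and a \emph{$k$-set} if it has $k$ points. The symmetric difference $A\sd B$ of two even sets is even.

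For an even set $S$, let $\MWM(S)$ be the least total length of a perfect matching of $S$, with $\MWM(\emptyset)=0$. For $|S|\ge2$, let $\PF(S)=\sum_{x\in S}\rho(x,S\setminus\{x\})$. We write $\div$ for either measure.

\begin{definition}[Diversity maximization]
Let $\div_k(X)$ be the maximum of $\div(S)$ over $k$-sets $S\subseteq X$. A $k$-set $S\subseteq X$ is \emph{$\alpha$-approximate} if $\div_k(X)\le\alpha\cdot\div(S)$.
\end{definition}

\begin{definition}[Composable coresets]
A rule that selects a subset of each dataset gives \emph{$\alpha$-approximate composable coresets} if, for all datasets $X^{(1)},\dots,X^{(m)}$ with at least $k$ points in their union, the selected subsets $C^{(j)}\subseteq X^{(j)}$ satisfy
\[
\div_k\Big(\bigcup_j X^{(j)}\Big)\le\alpha\cdot\div_k\Big(\bigcup_j C^{(j)}\Big).
\]
\end{definition}

\subsection{The GMM Algorithm}\label{sec:gmm}

The greedy algorithm of Gonzalez \cite{Gon85} takes any $y_1\in X$, and then takes each $y_j$ to be a point of $X$ farthest from $\{y_1,\dots,y_{j-1}\}$. For $\ell\le n$ we write $\GMM(X,\ell)=\{y_1,\dots,y_\ell\}$. The \emph{radius} of $Y=\GMM(X,\ell)$ is $r=\max_{x\in X}\rho(x,Y)$. The following property is standard.

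\begin{proposition}\label{prop:gmm}
Let $Y=\GMM(X,\ell)$ have radius $r$. Then distinct points of $Y$ are at distance at least $r$. In particular, if $\ell$ is even, then $\ell r\le2\MWM(Y)$.
\end{proposition}

\begin{proof}
Some point is at distance $r$ from $Y$, and hence at distance at least $r$ from $\{y_1,\dots,y_{j-1}\}$. The farthest point $y_j$ is no closer. A perfect matching of $Y$ therefore consists of $\ell/2$ edges of length at least $r$.
\end{proof}

\section{Offline Remote-Matching Algorithm}\label{sec:offline}

In this section we prove Theorem~\ref{thm:main}. We explain the idea, recall the algorithm, and then give the analysis.

\subsection{Technical Overview}

Let $Y=\GMM(X,k)$. Move each point of an optimal solution to its nearest point in $Y$, and cancel coinciding points in pairs. This changes the matching cost by at most $2\MWM(Y)$ and leaves an unknown even set $T'\subseteq Y$. The algorithm replaces $T'$ by a random even set $Z\subseteq Y$. This plan is due to \cite{MN23}, and most of their analysis goes into showing that $Z$ is nearly as good as $T'$.

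We show this by writing $T'=Z\sd(Z\sd T')$. Matching cost is subadditive under symmetric difference, so one of $Z$ and $Z\sd T'$ has at least half the cost of $T'$. The two sets are equally likely to be drawn. Thus $Z$ is good at least half of the time, and we never need to identify the cuts that make it expensive.

\paragraph{Origin of the ingredients.}
Subadditivity is a standard fact about $T$-joins. It is used in \cite{AAAT26} for the passage to $T'$, in the form of inequality \eqref{eq:project} below. Pairing a random element with its translate by an extremal one is also a known device. Guruswami, Micciancio and Regev \cite{GMR05} use it to show that, with probability at least $1/2$, a random point is at least half the covering radius away from a lattice. The link between covering radii and $T$-joins goes back to Sol\'e and Zaslavsky \cite{SZ93}. Our observation is that this device, applied to the matching cost itself, replaces the tree constructions of the earlier proofs.

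\subsection{Algorithm Description and Pseudocode}

Algorithm~\ref{alg:main} compares two candidates. One is $Y$. The other is a random even subset of $Y$, filled up to size $k$ with pairs of nearby points.

\begin{algorithm}[ht]
\caption{The remote-matching algorithm of \cite{MN23}}
\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input:} a set $X$ of $n$ points and an even integer $k\le n/3$.
\STATE $Y\leftarrow\GMM(X,k)$. For each $x\in X$, let $\pi(x)$ be a nearest point of $Y$.
\STATE Draw a uniformly random subset $Z\subseteq Y$. \label{line:draw}
\STATE If $|Z|$ is odd, delete any one point from $Z$.
\STATE $W\leftarrow Z$.
\WHILE{$|W|<k$}
\STATE Add to $W$ two distinct points $x,x'\in X\setminus(W\cup Y)$ with $\pi(x)=\pi(x')$. \label{line:pair}
\ENDWHILE
\STATE \textbf{Return} $Y$ if $\MWM(Y)\ge\MWM(W)$, and $W$ otherwise.
\end{algorithmic}
\end{algorithm}

The pair in Line~\ref{line:pair} exists because more than $n-2k\ge k$ points lie outside $W\cup Y$, while $\pi$ takes only $k$ values. Since $|Z|\le k$ and both numbers are even, the loop ends with $|W|=k$. The running time is $O(nk)$ plus two matching computations on $k$ points.

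\subsection{Analysis}

We begin with subadditivity.

\begin{proposition}\label{prop:sub}
For even sets $A$ and $B$, we have $\MWM(A\sd B)\le\MWM(A)+\MWM(B)$.
\end{proposition}

\begin{proof}
Optimal matchings of $A$ and $B$ together form a multigraph with degree $1$ on $A\sd B$ and degree $2$ on $A\cap B$. Its components are paths and cycles, and the ends of the paths are exactly the points of $A\sd B$. Match the two ends of each path. By the triangle inequality, each new edge is no longer than its path.
\end{proof}

The key lemma says that at least half of the even subsets of $Y$ are good. We prove it in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $Y=\GMM(X,\ell)$ with $\ell$ even, and let $T\subseteq X$ be an even set with $|T|\le\ell$. Then at least half of the even sets $Z\subseteq Y$ satisfy
\[
\MWM(T)\le 2\MWM(Z)+2\MWM(Y).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
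Let $r$ be the radius of $Y$. The set $W\sd Z$ consists of at most $k/2$ pairs, each of length at most $2r$. Since $Z=W\sd(W\sd Z)$, Propositions~\ref{prop:sub} and~\ref{prop:gmm} give
\[
\MWM(Z)\le\MWM(W)+kr\le\MWM(W)+2\MWM(Y).
\]
The set drawn in Line~\ref{line:draw} is even with probability $1/2$, and conditioned on this it is uniform among the even subsets of $Y$. Apply Lemma~\ref{lem:key} with $\ell=k$ and $T$ an optimal $k$-set. With probability at least $1/4$,
\[
\MWM_k(X)\le2\MWM(Z)+2\MWM(Y)\le2\MWM(W)+6\MWM(Y).
\]
The right-hand side is at most $8$ times the cost of the returned set.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

\begin{proof}
Let $r$ be the radius of $Y$, and let $\pi(x)$ be a point of $Y$ nearest to $x$. Let $T'\subseteq Y$ be the set of points that equal $\pi(x)$ for an odd number of $x\in T$. This set is even because $T$ is. Moreover, $T\sd T'$ is the symmetric difference of the sets $\{x\}\sd\{\pi(x)\}$ over $x\in T$, each of which is empty or a pair. So Proposition~\ref{prop:sub} gives
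\begin{equation}\label{eq:project}
\MWM(T\sd T')\le\sum_{x\in T}\rho(x,\pi(x))\le|T|\cdot r,
\end{equation}
which is at most $2\MWM(Y)$ by Proposition~\ref{prop:gmm}.

For every even $Z\subseteq Y$ we have $T=Z\sd(Z\sd T')\sd(T\sd T')$, and therefore
\[
\MWM(T)\le\MWM(Z)+\MWM(Z\sd T')+2\MWM(Y).
\]
The map $Z\mapsto Z\sd T'$ is an involution on the even subsets of $Y$. Hence at least half of them satisfy $\MWM(Z\sd T')\le\MWM(Z)$, and the lemma follows.
\end{proof}

This completes the proof of the main theorem. Nothing in the remaining sections is needed for it.

\section{Composable Coreset for Remote-Pseudoforest}\label{sec:pf}

In this section we prove Theorem~\ref{thm:pf}.

\subsection{Algorithm}\label{sec:setup}

From each dataset $X^{(j)}$ we keep a padded GMM set $C^{(j)}$. Write $X=\bigcup_jX^{(j)}$ and $C=\bigcup_jC^{(j)}$. If $C=X$, there is nothing to prove. Otherwise, let $r$ be the largest radius of $\GMM(X^{(j)},k)$ over the indices $j$ with $C^{(j)}\ne X^{(j)}$. The definition of a padded GMM set and Proposition~\ref{prop:gmm} give three properties.
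\begin{enumerate}
\item[(a)] $|C|\ge2k$.
\item[(b)] Every $x\in X$ is within distance $r$ of some point $\pi(x)\in C$.
\item[(c)] $C$ contains $k$ points at pairwise distance at least $r$.
\end{enumerate}
The proofs of both coreset theorems use only these properties.

\subsection{Analysis}

Let $v=\PF_k(C)$, so that $kr\le v$ by (c). By a \emph{ball} we mean a set $B(c,t)=\{x\in C:\rho(x,c)<t\}$ with a specified center $c\in C$ and radius $t>0$. We build solutions from disjoint balls, giving up some of the balls to make room for the remaining points. This idea appears in earlier work on remote-pseudoforest \cite{CH01,BGMS16,MT23}.

\begin{lemma}\label{lem:balls}
If at most $k$ pairwise disjoint balls together contain at most half of $C$, then their radii sum to at most $v$.
\end{lemma}

\begin{proof}
By (a), at least $k$ points of $C$ lie outside the balls. Use them to extend the set of centers to a $k$-set $S$. Each ball meets $S$ only in its center, so each center contributes at least its radius to $\PF(S)\le v$.
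\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pf}]
Let $T\subseteq X$ be an optimal $k$-set, and put $t_x=\frac12\rho(x,T\setminus\{x\})-r$ for $x\in T$. By (b), distinct $x,y\in T$ satisfy
\begin{equation}\label{eq:sep}
\rho(\pi(x),\pi(y))\ge\rho(x,y)-2r\ge2\max(t_x,t_y).
\end{equation}
First, $t_x\le v$ for every $x\in T$. Indeed, suppose $t_x>0$ and take any other $y\in T$. The balls $B(\pi(x),t_x)$ and $B(\pi(y),t_x)$ are disjoint by \eqref{eq:sep}, so Lemma~\ref{lem:balls} applies to the one with fewer points.

Next, the balls $B(\pi(x),t_x)$ with $t_x>0$ are pairwise disjoint, again by \eqref{eq:sep}. List them so that $|B_1|\ge|B_2|\ge\cdots$. Comparing each ball with its predecessor shows that $B_2,B_4,\dots$ together contain at most half of $C$, and that the same holds for $B_3,B_5,\dots$. By Lemma~\ref{lem:balls}, each of these two families has total radius at most $v$. Adding the radius of $B_1$ and the nonpositive terms $t_x$, we get $\sum_{x\in T}t_x\le3v$. Hence
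\[
\PF_k(X)=2\sum_{x\in T}t_x+2kr\le6v+2v=8v.\qedhere
\]
\end{proof}

\section{Coreset for Remote-Matching}\label{sec:mc}

The construction is that of Section~\ref{sec:setup}, and we keep its notation. The analysis needs one more consequence of subadditivity, which turns an even set into a $k$-set at the loss of a factor $2$.

\begin{proposition}\label{prop:split}
Let $A$ be an even subset of a set $U$, with $|A|\le2\min(k,|U|-k)$. Then one can find $k$-sets $S_1,S_2\subseteq U$ with $\MWM(A)\le\MWM(S_1)+\MWM(S_2)$.
\end{proposition}

\begin{proof}
Split $A$ into halves $A_1,A_2$ of equal size. Since $0\le k-|A|/2\le|U|-|A|$, we can choose a set $P$ of $k-|A|/2$ points in $U\setminus A$. The $k$-sets $S_i=A_i\cup P$ satisfy $S_1\sd S_2=A$, so Proposition~\ref{prop:sub} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mc}]
Let $v=\MWM_k(C)$, so that $kr\le2v$ by (c). Let $T\subseteq X$ be an optimal $k$-set, and let $T'\subseteq C$ be the even set of points that equal $\pi(x)$ for an odd number of $x\in T$. Exactly as in \eqref{eq:project}, property (b) gives $\MWM(T\sd T')\le kr$. Since $|T'|\le k$ and $|C|\ge2k$, Proposition~\ref{prop:split} with $U=C$ gives $\MWM(T')\le2v$. Hence
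\[
\MWM_k(X)\le\MWM(T')+\MWM(T\sd T')\le2v+kr\le4v.\qedhere
\]
\end{proof}

\appendix

\section{Offline Remote-Matching for Every Cardinality}\label{sec:allk}

Algorithm~\ref{alg:main} needs $k\le n/3$ only to find pairs of nearby points. Proposition~\ref{prop:split} lets us do without them. As in \cite{AAAT26}, when $k>n/2$ the number of GMM points is governed by the number of points left out. The case $k=n$ is trivial.

\begin{theorem}[Remote-Matching, Every Cardinality]\label{thm:allk}
For every even $k<n$, the polynomial-time algorithm below returns a $9$-approximate solution for remote-matching with probability at least $1/2$.
\end{theorem}

\subsection{Algorithm}

Let $\ell=2\min(k,n-k)$ and $Y=\GMM(X,\ell)$. Apply Proposition~\ref{prop:split} to $Y$, with $U=X$, to get $k$-sets $S_1,S_2$. Then draw a uniformly random even set $Z\subseteq Y$, by tossing a fair coin for every point but one and letting the last point fix the parity. Apply Proposition~\ref{prop:split} to $Z$ to get $k$-sets $S_3,S_4$. Return the one of $S_1,\dots,S_4$ with the largest matching cost.

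\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:allk}]
Let $v$ be the cost of the returned set, so that $\MWM(Y)\le2v$ and $\MWM(Z)\le2v$. Let $S^*$ be an optimal $k$-set. The even set $T=S^*\sd S_1$ is fixed before $Z$ is drawn. It has size at most $\ell$, because $|S^*\setminus S_1|=|S_1\setminus S^*|\le\min(k,n-k)$. By Proposition~\ref{prop:sub} and Lemma~\ref{lem:key}, with probability at least $1/2$,
\[
\MWM(S^*)\le\MWM(S_1)+\MWM(T)\le v+2\MWM(Z)+2\MWM(Y)\le9v.\qedhere
\]
\end{proof}

\begin{thebibliography}{IMMM14}

\bibitem[AAAT26]{AAAT26}
Arash Ahadi, Morteza Alimi, Sharareh Alipour, and Shayan Tayefeh.
\newblock Remote matching: Exact-cardinality approximation and tight UGC hardness.
\newblock arXiv:2609.26671, 2026.

\bibitem[BGMS16]{BGMS16}
Aditya Bhaskara, Mehrdad Ghadiri, Vahab Mirrokni, and Ola Svensson.
\newblock Linear relaxations for finding diverse elements in metric spaces.
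\newblock In {\em NIPS}, pages 4098--4106, 2016.

\bibitem[CH01]{CH01}
Barun Chandra and Magn\'us M. Halld\'orsson.
\newblock Approximation algorithms for dispersion problems.
\newblock {\em J. Algorithms}, 38(2):438--465, 2001.

\bibitem[Edm65]{Edm65}
Jack Edmonds.
\newblock Maximum matching and a polyhedron with 0,1-vertices.
\newblock {\em J. Res. Nat. Bur. Standards}, 69B:125--130, 1965.

\bibitem[GMR05]{GMR05}
Venkatesan Guruswami, Daniele Micciancio, and Oded Regev.
\newblock The complexity of the covering radius problem.
\newblock {\em Comput. Complexity}, 14(2):90--121, 2005.

\bibitem[Gon85]{Gon85}
Teofilo F. Gonzalez.
\newblock Clustering to minimize the maximum intercluster distance.
\newblock {\em Theor. Comput. Sci.}, 38:293--306, 1985.

\bibitem[HIKT99]{HIKT99}
Magn\'us M. Halld\'orsson, Kazuo Iwano, Naoki Katoh, and Takeshi Tokuyama.
\newblock Finding subsets maximizing minimum structures.
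\newblock {\em SIAM J. Discrete Math.}, 12(3):342--359, 1999.

\bibitem[IMMM14]{IMMM14}
Piotr Indyk, Sepideh Mahabadi, Mohammad Mahdian, and Vahab Mirrokni.
\newblock Composable core-sets for diversity and coverage maximization.
\newblock In {\em PODS}, pages 100--108, 2014.

\bibitem[IR13]{IR13}
Satoru Iwata and R. Ravi.
\newblock Approximating max-min weighted $T$-joins.
\newblock {\em Oper. Res. Lett.}, 41(4):321--324, 2013.

\bibitem[MN23]{MN23}
Sepideh Mahabadi and Shyam Narayanan.
\newblock Improved diversity maximization algorithms for matching and pseudoforest.
\newblock arXiv:2307.04329, 2023.

\bibitem[MT23]{MT23}
Sepideh Mahabadi and Stojan Trajanovski.
\newblock Core-sets for fair and diverse data summarization.
\newblock arXiv:2310.08122, 2023.

\bibitem[SZ93]{SZ93}
Patrick Sol\'e and Thomas Zaslavsky.
\newblock The covering radius of the cycle code of a graph.
\newblock {\em Discrete Appl. Math.}, 45(1):63--70, 1993.

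\end{thebibliography}

\end{document}
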